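\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\sg}{\sigma}
\def\des{\operatorname{des}}
\def\Des{\operatorname{Des}}
\def\Asc{\operatorname{Asc}}
\def\inv{\operatorname{inv}}
\def\maj{\operatorname{maj}}
\def\minimaj{\operatorname{minimaj}}
\def\unc{\operatorname{unc}}
\def\S{\mathfrak{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title[Equidistribution by Rotation]{A Short Proof of the Extension of MacMahon's Equidistribution Theorem to Ordered Set Partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short bijective proof of the theorem of Remmel and Wilson, conjectured by Haglund, that the inversion number and the major index are equidistributed on ordered set partitions with a given number of blocks. Once the last letter is recorded, both statistics satisfy the same Pascal-type recursion. For the major index, the recursion comes from a single cyclic shift of the letters. The proof needs no insertion lemma for the major index and no $q$-series identity. The same idea gives a short proof of Wilson's extension of Haglund's identity to multisets.
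\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

For a permutation $\sg = \sg_1 \ldots \sg_n$ in the symmetric group $\S_n$, write
\[
\Des(\sg) = \{i : \sg_i > \sg_{i+1}\} \quad \text{and} \quad \Asc(\sg) = \{i : \sg_i < \sg_{i+1}\},
\]
and let $\inv^{\Box,i}(\sg)$ be the number of letters that precede $\sg_i$ and exceed it. We use the statistics
\[
\des(\sg) = |\Des(\sg)|, \qquad \maj(\sg) = \sum_{i \in \Des(\sg)} i, \qquad \inv(\sg) = \sum_{i=1}^n \inv^{\Box,i}(\sg).
\]
Put $[k]_q = 1 + q + \cdots + q^{k-1}$ and $[k]_q! = [1]_q \cdots [k]_q$. The $q$-Stirling numbers are given by $S_{0,k}(q) = \delta_{0,k}$, $S_{n,0}(q) = \delta_{n,0}$, and
\[
S_{n,k}(q) = S_{n-1,k-1}(q) + [k]_q S_{n-1,k}(q) \qquad (n,k \geq 1).
\]

Our subject is the identity
\begin{equation}
\label{haglund}
\sum_{\sg \in \S_n} q^{\inv(\sg)} \prod_{i \in \Des(\sg)} \left(1 + \frac{z}{q^{1+\inv^{\Box,i}(\sg)}}\right)
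= \sum_{\sg \in \S_n} q^{\maj(\sg)} \prod_{i=1}^{\des(\sg)} \left(1 + \frac{z}{q^i}\right),
\end{equation}
which was conjectured by Haglund and whose case $z=0$ is MacMahon's theorem \cite{macmahon}. Remmel and Wilson \cite{rw} read its two sides as generating functions for two statistics on ordered set partitions, and they found a bijection carrying one statistic to the other. Their main theorem also identifies the common value as $\sum_k [k]_q!\, S_{n,k}(q) z^{n-k}$ and gives a third expression for it in terms of ascents.

The inversion side is easy to evaluate, and its value goes back to Steingr\'{i}msson \cite{stein}. The difficulty lies with the major index, for which we know of three earlier approaches. Remmel and Wilson extend the insertion method of Carlitz \cite{carlitz}. They start from his lemma, label the spaces of a starred permutation in two ways, shift stars after each insertion, and compute the effect for each type of space. This is also the method of \cite{wilson} for multisets and of \cite[Section 2]{dz} for signed permutations. Second, one can read \cite[Section 5.1]{rw} backwards. This gives a non-bijective proof from the $q$-binomial theorem, a symmetry of the $q$-Eulerian numbers, and an identity of Zeng and Zhang \cite{zz} that is equivalent to Garsia's $q$-Frobenius formula \cite{garsia}. Third, one can pass through the auxiliary statistic $\minimaj$, which is matched with $\inv$ by Rhoades \cite{rhoades} and with $\maj$ by Benkart et al.\ \cite{benkart}.

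We give a direct proof that uses none of these results. Let $F_{n,j}$ be either side of (\ref{haglund}), with the sum restricted to $\sg_n = j$. We show that
\begin{equation}
\label{pascal}
F_{n,j} = q F_{n,j+1} + z F_{n-1,j} \quad (1 \leq j < n), \qquad F_{n,n} = \sum_{j=1}^{n-1} F_{n-1,j} \quad (n \geq 2).
\end{equation}
Together with $F_{1,1} = 1$, this determines every $F_{n,j}$. For each statistic, (\ref{pascal}) has a bijective proof of a few lines.

Our tool is the cyclic shift of the letters of a permutation, whose effect on the ordinary major index is well known. It underlies Han's bijection \cite{han, cfl}, and on permutations our bijection is the inverse of his. The closest earlier work is that of Rhoades \cite[Section 2]{rhoades}, who studies $\minimaj$ by shifting the letters of an ordered set partition while keeping its blocks in place. That operation does not change $\maj$ by a constant. The step we believe to be new is Lemma \ref{lemma:maj}. If one instead keeps the \emph{ranks} of the starred descents, then the shift raises $\maj$ by exactly one, and the objects it misses are copies of the objects of size $n-1$.

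Section \ref{sec:rotation} records what the shift does to a permutation. Section \ref{sec:osp} proves the theorem of Remmel and Wilson in full, including a bijection. Section \ref{sec:app}, which is not needed for that proof, recovers their results on rook placements and right-to-left minima and then treats multisets.

\section{The Rotation Method}
\label{sec:rotation}

The \emph{rotation} $\rho : \S_n \to \S_n$ replaces the letter $1$ by $n$ and lowers every other letter by one. For example, $\rho(31524) = 25413$. For $1 \leq j < n$, it maps the permutations ending in $j+1$ bijectively to those ending in $j$.

\begin{lemma}
\label{lemma:rot}
If $\sg_n \neq 1$, then
\[
\maj(\rho\sg) = \maj(\sg) + 1 \quad \text{and} \quad
\des(\rho\sg) = \begin{cases} \des(\sg) + 1 & \text{if } \sg_1 = 1, \\ \des(\sg) & \text{otherwise.} \end{cases}
\]
\end{lemma}

\begin{proof}
Let $\sg_p = 1$, so that $p < n$. Only comparisons involving position $p$ change. Position $p$ becomes a descent and, if $p > 1$, position $p-1$ ceases to be one.
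\end{proof}

\section{A Rotation Method for Ordered Set Partitions}
\label{sec:osp}

\subsection{Statistics on Ordered Set Partitions}
\label{ssec:stats}

The objects and statistics in this subsection are those of \cite[Section 4.1]{rw}. An \emph{ordered set partition} of $\{1, \ldots, n\}$ is a sequence of disjoint nonempty sets, called \emph{blocks}, whose union is $\{1, \ldots, n\}$. We write each block in decreasing order and join its letters by stars, so that $(\{3\}, \{1,5\}, \{2,4\})$ becomes $3~5_*1~4_*2$. An ordered set partition $\pi$ is then the same thing as a permutation $\sg$ with stars at a subset $S$ of its descents. Let $\S^{>}_n$ be the set of these objects, and let $\S^{>}_{n,k}$ consist of those with $k$ stars, that is, with $n-k$ blocks.

An \emph{inversion} of $\pi$ is a pair of letters $a > b$ such that $b$ is the minimum of its block and $a$ lies in an earlier block. Their number is
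\begin{equation}
\label{inv}
\inv(\pi) = \inv(\sg) - \sum_{i \in S} \left(1 + \inv^{\Box,i}(\sg)\right).
\end{equation}
Indeed, discarding the inversions of $\sg$ that end at a position in $S$ leaves those that end at a block minimum, and exactly $|S|$ of these lie within a block.

Give the descents of $\sg$ the \emph{ranks} $1, 2, \ldots, \des(\sg)$ from right to left. We can specify the stars by the set $R \subseteq \{1, \ldots, \des(\sg)\}$ of their ranks, and we then write $\pi = \langle \sg, R \rangle$. The \emph{major index} of $\pi$ is
\begin{equation}
\label{maj}
\maj(\pi) = \maj(\sg) - \sum_{i \in R} i.
\end{equation}
Expanding the products in (\ref{haglund}) shows that the coefficients of $z^k$ on its two sides are the distributions of $\inv$ and $\maj$ over $\S^{>}_{n,k}$.

\subsection{Rotation Maps and the Bijection}
\label{ssec:maps}

Let $L_{n,j}$ be the set of elements of $\S^{>}_n$ with last letter $j$. Equivalently, $j$ is the minimum of the last block. Fix $1 \leq j < n$. For each statistic we define two maps
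\[
r : L_{n,j+1} \to L_{n,j} \quad \text{and} \quad s : L_{n-1,j} \to L_{n,j},
\]
which account for the two terms of the first recursion in (\ref{pascal}).

We begin with the inversion number. The map $r_{\inv}$ exchanges the letters $j$ and $j+1$. The map $s_{\inv}$ raises every letter greater than $j$ by one and then adds $j+1$ to the last block.

\begin{lemma}
\label{lemma:inv}
The maps $r_{\inv}$ and $s_{\inv}$ are injective, and $L_{n,j}$ is the disjoint union of their images. Moreover,
\begin{itemize}
\item $r_{\inv}$ raises $\inv$ by one and preserves the number of stars;
\item $s_{\inv}$ preserves $\inv$ and adds one star.
\end{itemize}
\end{lemma}

\begin{proof}
In an element of $L_{n,j+1}$, the letter $j$ lies outside the last block. So $r_{\inv}$ is a bijection onto the elements of $L_{n,j}$ whose last block omits $j+1$. It changes only the comparison between the two exchanged letters, and they become an inversion.

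The map $s_{\inv}$ is a bijection onto the elements of $L_{n,j}$ whose last block contains $j+1$. The new letter belongs to no inversion, since it is not a block minimum and no block follows it.
\end{proof}

For the major index, we set
\[
r_{\maj}(\langle \sg, R \rangle) = \langle \rho\sg, R \rangle \quad \text{and} \quad s_{\maj}(\pi) = n_* \pi,
\]
where $n_*\pi$ is $\pi$ with a starred $n$ placed in front. For example, $r_{\maj}(2_*1~3) = 1~3_*2$ and $r_{\maj}(1~3_*2) = 3~2_*1$.

\begin{lemma}
\label{lemma:maj}
The maps $r_{\maj}$ and $s_{\maj}$ are injective, and $L_{n,j}$ is the disjoint union of their images. Moreover,
\begin{itemize}
\item $r_{\maj}$ raises $\maj$ by one and preserves the number of stars;
\item $s_{\maj}$ preserves $\maj$ and adds one star.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:rot}, $r_{\maj}$ is a well-defined injection that raises $\maj$ by one. It misses $\langle \tau, R \rangle \in L_{n,j}$ exactly when $R$ has an element greater than $\des(\rho^{-1}\tau)$. By the same lemma, this happens exactly when $\tau_1 = n$ and $\des(\tau) \in R$, that is, when $\langle \tau, R \rangle$ begins with $n_*$.

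The map $s_{\maj}$ is a bijection onto these missed elements. If $\sg \in \S_{n-1}$ has $d$ descents, then placing $n$ in front moves each of them one step to the right and creates a descent at position $1$. This adds $d+1$ to $\maj(\sg)$. The old stars keep their ranks and the new star has rank $d+1$, so (\ref{maj}) is unchanged.
\end{proof}

Finally, for $n \geq 2$, the map $\pi \mapsto \pi\, n$ that appends the block $\{n\}$ is a bijection from $\S^{>}_{n-1}$ to $L_{n,n}$. It preserves $\inv$, $\maj$, and the number of stars. This proves (\ref{pascal}) for both statistics, and hence (\ref{haglund}). To obtain a bijection, we set $\psi(1) = 1$ and
\begin{equation}
\label{psi}
\psi(\pi\, n) = \psi(\pi)\, n, \qquad \psi \circ r_{\inv} = r_{\maj} \circ \psi, \qquad \psi \circ s_{\inv} = s_{\maj} \circ \psi.
\end{equation}

\begin{thm}
\label{thm:bij}
For $0 \leq k < n$, the rules (\ref{psi}) define a bijection $\psi : \S^{>}_{n,k} \to \S^{>}_{n,k}$ that preserves the last letter and satisfies $\maj(\psi(\pi)) = \inv(\pi)$.
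\end{thm}

\begin{proof}
We show that $\psi$ is a bijection of $L_{n,j}$ that preserves the number of stars and takes $\inv$ to $\maj$. Use induction on $n$ and, for fixed $n$, downward induction on $j$. The first rule handles $j = n$. For $j < n$, Lemmas \ref{lemma:inv} and \ref{lemma:maj} each identify $L_{n,j}$ with the disjoint union of $L_{n,j+1}$ and $L_{n-1,j}$, with the same effect on the statistic and on the number of stars. The claim already holds on those two sets.
\end{proof}

For example, the following table shows that $\psi(3~5_*1~4_*2) = 4~5_*1~3_*2$. One finds the steps by undoing them up the second column, and then performs them down the third.
\[
\begin{array}{l l l c}
\text{step} & \pi & \psi(\pi) & \inv(\pi) = \maj(\psi(\pi)) \\ \hline
 & 1 & 1 & 0 \\
\text{append} & 1~2 & 1~2 & 0 \\
s & 1~3_*2 & 3_*1~2 & 0 \\
r & 2~3_*1 & 2~3_*1 & 1 \\
\text{append} & 2~3_*1~4 & 2~3_*1~4 & 1 \\
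r & 2~4_*1~3 & 1~2~4_*3 & 2 \\
s & 2~5_*1~4_*3 & 5_*1~2~4_*3 & 2 \\
r & 3~5_*1~4_*2 & 4~5_*1~3_*2 & 3
\end{array}
\]

The remaining parts of the main theorem of \cite{rw} concern only $\inv$. We include the standard arguments for them, which are essentially those given there.\footnote{In the arXiv version of \cite[Theorem 4.2.2]{rw}, the ascent product is printed with $\inv^{\Box,i}$ in place of $\inv^{\Box,i+1}$. The case $n=3$ shows that this is a misprint. We state the form derived in \cite[Section 4.1]{rw}.}

\begin{thm}[Remmel and Wilson]
\label{thm:main}
For every $n \geq 1$,
\begin{align*}
\sum_{k=1}^n [k]_q!\, S_{n,k}(q) z^{n-k}
&= \sum_{k=0}^{n-1} z^k \sum_{\pi \in \S^{>}_{n,k}} q^{\inv(\pi)}
 = \sum_{k=0}^{n-1} z^k \sum_{\pi \in \S^{>}_{n,k}} q^{\maj(\pi)} \\
&= \sum_{\sg \in \S_n} q^{\inv(\sg)} \prod_{i \in \Des(\sg)} \left(1 + \frac{z}{q^{1+\inv^{\Box,i}(\sg)}}\right) \\
&= \sum_{\sg \in \S_n} q^{\maj(\sg)} \prod_{i=1}^{\des(\sg)} \left(1 + \frac{z}{q^i}\right) \\
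&= \sum_{\sg \in \S_n} q^{\inv(\sg)} \prod_{i \in \Asc(\sg)} \left(1 + \frac{z}{q^{\inv^{\Box,i+1}(\sg)}}\right).
\end{align*}
\end{thm}

\begin{proof}
The four middle expressions agree by (\ref{inv}), (\ref{maj}), and Theorem \ref{thm:bij}.

For the first expression, let $D_{n,k}$ be the distribution of $\inv$ over the ordered set partitions of $\{1, \ldots, n\}$ with $k$ blocks. Fix $0 \leq i < k$, and consider those in which exactly $i$ blocks follow the block of $n$. Deleting $n$, together with its block if that becomes empty, removes $i$ inversions. It produces each ordered set partition of $\{1, \ldots, n-1\}$ with $k-1$ or $k$ blocks exactly once. Hence
\begin{equation}
\label{stirling}
D_{n,k} = [k]_q \left( D_{n-1,k-1} + D_{n-1,k} \right).
\end{equation}
The polynomials $[k]_q!\, S_{n,k}(q)$ have the same recursion and initial values.

For the last expression, write the blocks of $\pi$ in increasing order instead. This identifies $\pi$ with a permutation $\sg$ having stars at a subset $T$ of its ascents. The letters that are not block minima are the $\sg_{i+1}$ with $i \in T$, and no inversion of $\sg$ lies within a block. So $\inv(\pi) = \inv(\sg) - \sum_{i \in T} \inv^{\Box,i+1}(\sg)$, and summing over $\sg$ and $T$ finishes the proof.
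\end{proof}

\section{Applications and Extensions}
\label{sec:app}

\subsection{Rook Placements}

Remmel and Wilson also realize the distribution by \emph{mixed placements} \cite[Theorem 4.2.1]{rw}. This does not involve the major index, and we recall their argument for completeness. On the board with columns of heights $1, \ldots, n$, place one rook in each column. Exactly $k$ of the rooks, none in the bottom row, are called non-attacking. Every rook cancels its own cell and the cells above it. A non-attacking rook also cancels the cells to its right and the bottom cell of its column. No rook may occupy a cell canceled by another, and $\unc$ counts the uncanceled cells.

Given the first $n-1$ columns, the last rook has $n-(k-1)-1$ available cells if it is non-attacking and $n-k$ otherwise. In both cases its column contributes the factor $[n-k]_q$. This is the recursion (\ref{stirling}) for $D_{n,n-k}$, so $\unc$ has the same distribution as $\inv$ and $\maj$ on $\S^{>}_{n,k}$.

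\subsection{Right-to-Left Minima}

A \emph{right-to-left minimum} of a permutation, starred or not, is a letter smaller than all the letters after it. The bijection of Remmel and Wilson preserves the set of these letters \cite[Corollary 4.2.1]{rw}. Our map $\psi$ need not do so, but a small variation of it does.

Let $t_i$ exchange the letters $i$ and $i+1$ of a permutation if they are not adjacent, and do nothing otherwise. This familiar involution preserves the descent set. On $L_{n,j+1}$, define
\[
r'_{\maj}(\langle \sg, R \rangle) = \langle \rho\, t_1 t_2 \cdots t_{j-1} \sg, R \rangle,
\]
where $t_{j-1}$ acts first.

\begin{cor}
Theorem \ref{thm:bij} remains true if $r_{\maj}$ is replaced by $r'_{\maj}$ in (\ref{psi}), and the resulting bijection preserves the set of right-to-left minima.
\end{cor}

\begin{proof}
For $i < j$, the map $\langle \sg, R \rangle \mapsto \langle t_i \sg, R \rangle$ permutes $L_{n,j+1}$ and preserves $\maj$. So Lemma \ref{lemma:maj} holds for $r'_{\maj}$, and the first claim follows.

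Deleting $i+1$ from $\sg$ and deleting $i$ from $t_i\sg$ leave order-isomorphic words. The same is true of deleting $1$ from $\sg$ and $n$ from $\rho\sg$, and therefore of deleting $j$ from $\sg$ and $n$ from $\rho\, t_1 \cdots t_{j-1}\sg$. Thus $r'_{\maj}$ preserves the subword formed by $1, \ldots, j-1$, as do $r_{\inv}$, $s_{\inv}$, and $s_{\maj}$. This subword determines the right-to-left minima smaller than $j$, and in an element of $L_{n,j}$ the only other one is $j$. Each of the four maps therefore changes the set $Q$ of right-to-left minima into $(Q \cap \{1, \ldots, j-1\}) \cup \{j\}$. Appending $n$ changes $Q$ into $Q \cup \{n\}$. The second claim now follows by the induction used for Theorem \ref{thm:bij}.
\end{proof}

\subsection{Multisets}

The definitions of $\Des$, $\des$, $\maj$, $\inv^{\Box,i}$, and $\inv$ make sense for words with repeated letters. For $\alpha \in \mathbb{N}^m$, let $I_\alpha$ and $M_\alpha$ be the left and right sides of (\ref{haglund}), summed over the words of content $\alpha$, that is, with $\alpha_i$ copies of each letter $i$. We take both to be $1$ if $\alpha = 0$, and $0$ if $\alpha$ has a negative entry. Wilson \cite{wilson} proved the following result bijectively by insertion. We prove the identity by rotation. The last-block recursion for $\inv$ and the effect of rotation on the major index of a word both appear in \cite[Section 3]{rhoades}.

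\begin{prop}[Wilson]
For every $\alpha \in \mathbb{N}^m$, we have $I_\alpha = M_\alpha$.
\end{prop}

\begin{proof}
Let $e_1, \ldots, e_m$ be the unit vectors, and put $e_T = \sum_{i \in T} e_i$. Formula (\ref{inv}) holds for descent-starred words, with the same proof. Removing the last block $\{j\} \cup T$, whose minimum is $j$, gives for $\alpha \neq 0$
\begin{equation}
\label{lastblock}
I_\alpha = \sum_{j=1}^m \ \sum_{T \subseteq \{j+1, \ldots, m\}} z^{|T|} q^{\alpha_{j+1} + \cdots + \alpha_m - |T|} I_{\alpha - e_j - e_T}.
\end{equation}
It suffices to show that $M_\alpha$ satisfies the same recursion.

Let $<_a$ be the order $a+1, \ldots, m, 1, \ldots, a$ on the alphabet, so that $<_m$ is the usual order. Let $v_a(w)$ be $q^{\maj(w)} \prod_{i=1}^{\des(w)} (1 + z/q^i)$, with descents taken in the order $<_a$. Write $M^a_{\alpha,j}$ for the sum of $v_a(w)$ over the words of content $\alpha$ that end in $j$.

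Let $w$ be such a word, and let $j < a \leq m$. Passing from $<_{a-1}$ to $<_a$ turns $a$ from the smallest letter into the largest. Each maximal run of $a$'s gains a descent at its end and, unless it begins $w$, loses the descent just before it. So $\maj(w)$ rises by $\alpha_a$, and $v_a(w) = q^{\alpha_a} v_{a-1}(w)$ if $w$ does not begin with $a$. If $w = aw'$, and $w$ has $d$ descents in the order $<_{a-1}$, then $v_{a-1}(w) = q^d v_{a-1}(w')$ and
\[
v_a(w) = q^{\alpha_a} v_{a-1}(w) \left(1 + \frac{z}{q^{d+1}}\right) = q^{\alpha_a} v_{a-1}(w) + z q^{\alpha_a - 1} v_{a-1}(w').
\]
Hence $M^a_{\alpha,j} = q^{\alpha_a} M^{a-1}_{\alpha,j} + z q^{\alpha_a - 1} M^{a-1}_{\alpha - e_a, j}$. Using this for $a = m, \ldots, j+1$ gives
\[
M_\alpha = \sum_{j=1}^m M^m_{\alpha,j} = \sum_{j=1}^m \ \sum_{T \subseteq \{j+1, \ldots, m\}} z^{|T|} q^{\alpha_{j+1} + \cdots + \alpha_m - |T|} M^j_{\alpha - e_T, j}.
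\]

It remains to see that $M^j_{\beta,j} = M_{\beta - e_j}$. A final $j$ is largest in the order $<_j$, so deleting it does not change the descent set. Moreover, the number of words with a given content and descent set does not depend on the order of the alphabet. Indeed, the words whose descents all lie in a given set correspond to the ways of splitting the multiset of letters into a sequence of multisets of given sizes, and inclusion-exclusion then applies. Thus $M_\alpha$ satisfies (\ref{lastblock}).
\end{proof}

\subsection{Future Directions}

Remmel and Wilson asked whether Foata's bijection \cite{foata} extends to ordered set partitions, or whether Carlitz's method has some special advantage in this setting \cite[Section 5.5]{rw}. Theorem \ref{thm:bij} shows that Carlitz's method can be avoided. It extends the inverse of Han's bijection, however, so it does not settle the question about Foata's map. It would also be interesting to know whether rotation shortens the combinatorial proof of the type $B$ identity in \cite{dz}.

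\begin{thebibliography}{10}

\bibitem{benkart}
G.~Benkart, L.~Colmenarejo, P.~E. Harris, R.~Orellana, G.~Panova, A.~Schilling, and M.~Yip.
\newblock A minimaj-preserving crystal on ordered multiset partitions.
\newblock {\em Adv. in Appl. Math.}, 95:96--115, 2018. arXiv:1707.08709.

\bibitem{carlitz}
L.~Carlitz.
\newblock A combinatorial property of $q$-{Eulerian} numbers.
\newblock {\em Amer. Math. Monthly}, 82:51--54, 1975.

\bibitem{cfl}
W.~Y.~C. Chen, N.~J.~Y. Fan, and T.~X.~S. Li.
\newblock Han's bijection via permutation codes.
\newblock arXiv:1004.3202, 2010.

\bibitem{dz}
M.-J. Ding and J.~Zeng.
\newblock Some identities involving $q$-{Stirling} numbers of the second kind in type {B}.
\newblock {\em Electron. J. Combin.}, 31(1):P1.36, 2024. arXiv:2307.00570.

\bibitem{foata}
D.~Foata.
\newblock On the {Netto} inversion number of a sequence.
\newblock {\em Proc. Amer. Math. Soc.}, 19:236--240, 1968.

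\bibitem{garsia}
A.~M. Garsia.
\newblock On the ``maj'' and ``inv'' $q$-analogues of {Eulerian} polynomials.
\newblock {\em Linear and Multilinear Algebra}, 8:21--34, 1979.

\bibitem{han}
G.-N. Han.
\newblock Une courte d\'emonstration d'un r\'esultat sur la {$Z$}-statistique.
\newblock {\em C. R. Acad. Sci. Paris S\'er. I Math.}, 314:969--971, 1992.

\bibitem{macmahon}
P.~A. MacMahon.
\newblock {\em Combinatory Analysis}, volume~1.
\newblock Cambridge University Press, 1915.

\bibitem{rw}
J.~B. Remmel and A.~T. Wilson.
\newblock An extension of {MacMahon's} equidistribution theorem to ordered set partitions.
\newblock {\em J. Combin. Theory Ser. A}, 134:242--277, 2015. Numbering follows arXiv:1408.5817.

\bibitem{rhoades}
B.~Rhoades.
\newblock Ordered set partition statistics and the {Delta Conjecture}.
\newblock {\em J. Combin. Theory Ser. A}, 154:172--217, 2018. arXiv:1605.04007.

\bibitem{stein}
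E.~Steingr\'{i}msson.
\newblock Statistics on ordered partitions of sets.
\newblock arXiv:math/0605670.

\bibitem{wilson}
A.~T. Wilson.
\newblock An extension of {MacMahon's} equidistribution theorem to ordered multiset partitions.
\newblock {\em Electron. J. Combin.}, 23(1):P1.5, 2016. arXiv:1508.06261.

\bibitem{zz}
J.~Zeng and C.~Zhang.
\newblock A $q$-analog of {Newton's} series, {Stirling} functions, and {Eulerian} functions.
\newblock {\em Results Math.}, 25:370--391, 1994.

\end{thebibliography}

\end{document}
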